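\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\div{{\rm div}\,}
\def\Div{{\rm Div}\,}
\def\a{\alpha}
\def\R{\mathbb{R}}
\def\bu{{\mathbf u}}
\def\bb{{\mathbf b}}
\def\bm{{\mathbf m}}
\def\bz{{\mathbf z}}
\def\bk{{\mathbf k}}
\def\bT{{\mathbf T}}
\def\bM{{\mathbf M}}
\def\bX{{\mathbf X}}
\def\bY{{\mathbf Y}}
\def\du{\dot{\mathbf u}}
\def\db{\dot{\mathbf b}}
\def\dm{\dot{\mathbf m}}
\def\pu{\partial_{\mathbf u}}
\def\pb{\partial_{\mathbf b}}

\begin{document}

\title{\bf Two quadratic currents for the RMHD equations and\\ stability of relativistic current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freist\"uhler and Trakhinin found a symmetric form of relativistic magnetohydrodynamics (RMHD) in primitive variables, a one-parameter family of further symmetric forms, and a sufficient condition for the linear stability of planar current-vortex sheets. We give short, complete proofs of these three results. All the symmetric matrices are encoded in two four-vectors of quadratic forms, each with three terms, and the proofs consist of taking scalar products. The stability theorem is obtained under a Lorentz invariant condition which is weaker than the original one.
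\end{abstract}

\section{Introduction}
\label{sec:1}

The boundaries of fast magnetized flows, such as astrophysical jets, are often modelled by current-vortex sheets in ideal relativistic magnetohydrodynamics (RMHD). To study their stability by energy methods one needs a suitable symmetric form of the equations. Freist\"uhler and Trakhinin \cite{FT} constructed a family of such forms and deduced a stability criterion from it. The aim of this paper is to prove their three theorems by a shorter route.
\par\bigskip

In Minkowski space, with metric $g={\rm diag}\,(-1,1,1,1)$ and $x^0=t$, the equations are \cite{An}
\begin{equation}
\partial_\a(\rho u^\a)=0,\qquad
\partial_\a(wu^\a u^\beta+qg^{\a\beta}-b^\a b^\beta)=0,\qquad
\partial_\a(u^\a b^\beta-b^\a u^\beta)=0.
\label{rmhd}
\end{equation}
We write $\,\cdot\,$ for the Minkowski product and $(\ ,\ )$ for the Euclidean one. In terms of the 3-velocity $v$, $|v|<1$, and the magnetic field $H$,
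\[
\Gamma=(1-|v|^2)^{-1/2},\quad s=(v,H),\quad
\bu=(\Gamma,u)=\Gamma(1,v),\quad
\bb=(b^0,b)=\Gamma^{-1}(0,H)+s\bu .
\]
Thus $\bu\cdot\bu=-1$, $\bu\cdot\bb=0$, and $B^2:=\bb\cdot\bb=\Gamma^{-2}|H|^2+s^2$. Further, $w=\rho h+B^2$ and $q=p+\frac12B^2$. The rest-mass density $\rho$ and the specific enthalpy $h$ are smooth functions of the pressure $p$ and the entropy $S$. They obey the Gibbs relation ${\rm d}h=\theta\,{\rm d}S+{\rm d}p/\rho$ with temperature $\theta>0$. The unknown is $U=(p,u,H,S)$.

The spatial part of the last equation in \eqref{rmhd} is $\partial_tH-\nabla\times(v\times H)=0$. Its time component is the constraint
\begin{equation}
\div H=0,
\label{con}
\end{equation}
and we call the other eight equations in \eqref{rmhd} the RMHD equations. We assume throughout that
\begin{equation}
\rho>0,\qquad a^2:=p_\rho(\rho,S)>0,\qquad 0<c_s^2:=a^2/h<1,
\label{hc}
\end{equation}
and we put
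\[
\kappa=\frac1{\rho a^2},\qquad \mu=\frac{\rho a^2+B^2}{c_s^2}=\rho h(1+\kappa B^2).
\]
Then $\kappa\rho h=c_s^{-2}$ and $\mu\ge w>B^2\ge s^2$.

The first two theorems concern symmetric forms. In the first, $e_j$ are the coordinate vectors, $n_j=e_j-v_jv$, $\mathcal B=I-v\otimes v$, and $x\odot y=x\otimes y+y\otimes x$.

\begin{theorem}
\label{t1}
For smooth $U$ satisfying \eqref{con}, the RMHD equations are equivalent to the symmetric system
\begin{equation}
A_0(U)\partial_tU+\sum_{j=1}^3A_j(U)\partial_jU=0,
\label{first}
\end{equation}
and $A_0>0$. Here
\[
A_0=\begin{pmatrix}\Gamma\kappa&v^{\sf T}&0&0\\ v&\mathcal A&0&0\\ 0&0&\mathcal M&0\\ 0&0&0&1\end{pmatrix},\qquad
A_j=v_jA_0+\begin{pmatrix}0&n_j^{\sf T}&0&0\\ n_j&\mathcal G_j&\mathcal N_j^{\sf T}&0\\ 0&\mathcal N_j&0&0\\ 0&0&0&0\end{pmatrix},
\]
\[
\mathcal A=\Bigl(\rho h\Gamma+\frac{|H|^2}\Gamma\Bigr)\mathcal B-\frac1\Gamma\bigl(B^2v\otimes v+H\otimes H-s\,v\odot H\bigr),\qquad
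\mathcal M=\frac1\Gamma(I+u\otimes u),
\]
\[
\mathcal G_j=\frac1\Gamma(sH-B^2v)\odot n_j+\frac{H_j}{\Gamma^3}\,v\odot H-\frac{2sH_j}\Gamma\,\mathcal B,\qquad
\mathcal N_j=\frac1\Gamma\,b\otimes n_j-\frac{H_j}{\Gamma^2}\,I .
\]
\end{theorem}

\begin{theorem}
\label{t2}
Let $A_\a^\lambda=A_\a+\lambda\hat A_\a$, with the symmetric matrices $\hat A_\a(U)$ defined in \eqref{Qhat} below. Then $A_0^\lambda>0$ if and only if
\begin{equation}
\lambda^2<\frac{c_s^2}{\rho a^2+B^2}=\frac1\mu .
\label{lam}
\end{equation}
Under this condition, for smooth $U$ satisfying \eqref{con}, the RMHD equations are equivalent to
\begin{equation}
A_0^\lambda(U)\partial_tU+\sum_{j=1}^3A_j^\lambda(U)\partial_jU=0.
\label{second}
\end{equation}
The parameter $\lambda$ may depend on $U$. The family is nontrivial, since $\hat A_0$ is indefinite.
\end{theorem}

The matrices in both theorems are those of \cite{FT}; for $\hat A_\a$ see Remark \ref{r1}.

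A planar current-vortex sheet consists of constant states $U^\pm$ in the half-spaces $\R^3_\pm=\{\pm x^1>0\}$ with $v_1^\pm=H_1^\pm=0$ and $[q]:=q^+-q^-=0$. If $H^+$ and $H^-$ are linearly independent, there are unique numbers $\nu^\pm$ such that
\begin{equation}
v^+-\nu^+H^+=v^--\nu^-H^-=:\sigma .
\label{sigma}
\end{equation}

\begin{theorem}
\label{t3}
Let $H^+$ and $H^-$ be nonzero and nonparallel, and suppose that on both sides of the sheet
\begin{equation}
\Gamma^2\bigl(|\nu|\sqrt\mu-\nu s\bigr)<1 .
\label{new}
\end{equation}
Then the sheet is linearly stable: the linearized problem \eqref{lin}, \eqref{bc} has a unique solution for all admissible data, and this solution obeys the time-independent bound \eqref{est}. Condition \eqref{new} holds, in particular, under the condition of {\rm\cite{FT}},
\begin{equation}
|[v]|<|\sin(\psi^+-\psi^-)|\min\Bigl\{\frac{\gamma^+}{|\sin\psi^-|},\frac{\gamma^-}{|\sin\psi^+|}\Bigr\},\qquad
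\gamma=\frac{|H|\,c_s(1-|v|^2)}{\sqrt{\rho a^2+B^2}+c_s|s|},
\label{sc}
\end{equation}
where $\psi^\pm$ is the oriented angle from $[v]$ to $H^\pm$.
\end{theorem}

Sections 2, 3 and 4 contain the proofs, in this order. Before giving them we describe the earlier work and what we take from it.
\par\bigskip

Symmetric forms of RMHD in entropy variables go back to Ruggeri and Strumia \cite{RuSt} and Anile and Pennisi \cite{AP}. They rest on Godunov's method \cite{Go}, and $\bu$ and $\bb$ enter them as multipliers. Van Putten's version of this argument contains the magnetic part of our first current \eqref{Q}; see \cite[(69)]{vP}. Source terms proportional to $\div H$, as in the case $\lambda=0$ of Lemma \ref{l1}, also originate in \cite{Go}; for RMHD see \cite{WS,DT}.

In \cite{FT} the matrices are found in the rest frame and then boosted. The lengthy calculations which give their entries, the positivity of $A_0$ and $A_0^\lambda$, and the boundary form are omitted there. Trakhinin and Wang \cite[Appendix B]{TW} later derived the first symmetrization componentwise in the laboratory frame; see also \cite[Appendix A]{STW}. We know of no proof of Theorems \ref{t2} and \ref{t3} other than that in \cite{FT}.

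The idea of a secondary symmetrization, and of choosing its parameter by \eqref{sigma} so as to cancel the boundary term, is due to Trakhinin \cite{T05}. We use it as \cite{FT} does. The identity \eqref{cross} behind our second current is, for isentropic flow, the known conservation law for relativistic cross helicity \cite{Be,KYF}.

The simplification comes from keeping $\bu$ and $\bb$ as four-vectors and working with quadratic forms in place of matrices. No boost is performed, and no symmetrizer or determinant is computed. One lemma gives the equivalence in Theorem \ref{t2}, the positivity of $A_0^\lambda$, and the propagation of the constraint. The boundary form can be read off from the currents, and the linearized boundary value problem then becomes a Cauchy problem in the whole space. The entries of the matrices are needed only to match the statement of Theorem \ref{t1}. The nonlinear existence of nonplanar sheets is not treated here.

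\section{The energy current and symmetrization in primitive variables}
\label{sec:2}

The equivalences in this section and the next are pointwise statements of linear algebra: $U$ is fixed, and the four vectors $\partial_\a U$ are arbitrary. They therefore apply equally to the equations linearized about a constant state, also for distributions.

For a four-vector $\mathbf x$ write $\partial_{\mathbf x}=x^\a\partial_\a$ and $\Div\mathbf x=\partial_\a x^\a$. With $\bm=w\bu$, the left-hand sides of the last two equations in \eqref{rmhd} are
\begin{align*}
\bT&=\pu\bm+\bm\,\Div\bu-\pb\bb-\bb\,\Div\bb+{\rm Grad}\,q,\\
\bM&=\pu\bb+\bb\,\Div\bu-\pb\bu-\bu\,\Div\bb ,
\end{align*}
where $\mathbf x\cdot{\rm Grad}\,q=\partial_{\mathbf x}q$. Note that $M^0=-\div H$. From $\bu\cdot\bu=-1$, $\bu\cdot\bb=0$ and the Gibbs relation,
\begin{equation}
\bu\cdot\bT+\bb\cdot\bM=\pu p-\Div(\rho h\bu)=-h\,\Div(\rho\bu)-\rho\theta\,\pu S .
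\label{gibbs}
\end{equation}
Hence the RMHD equations together with \eqref{con} are equivalent to
\begin{equation}
\pu S=0,\qquad \bT=\bM=0.
\label{TM}
\end{equation}
Moreover, whenever $\pu S=0$, identity \eqref{gibbs} reads
\begin{equation}
\bu\cdot\bT+\bb\cdot\bM=-\rho hP,\qquad P:=\kappa\,\pu p+\Div\bu .
\label{P}
\end{equation}

Let $\dot U=(\dot p,\dot u,\dot H,\dot S)\in\R^8$. A dot over any other function of $U$ denotes its derivative in the direction $(\dot p,\dot u,\dot H,0)$. Thus
\begin{gather}
\bu\cdot\du=0,\qquad \bu\cdot\db+\bb\cdot\du=0,
\label{tang}\\
\dot q=\dot p+\bb\cdot\db,\qquad \dot w=\dot q+\bb\cdot\db+\kappa\rho h\,\dot p .
\label{dots}
\end{gather}
Since
\begin{equation}
\Gamma\bb-b^0\bu=(0,H),
\label{H}
\end{equation}
the map $(\dot p,\dot u,\dot H)\mapsto(\dot p,\du,\db)$ is injective. Its range is therefore the whole seven-dimensional space defined by \eqref{tang}.

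We introduce the current
\begin{equation}
\mathbf Q=E\,\bu-2(\du\cdot\db)\,\bb+2\dot q\,\du,\qquad
E=\kappa\dot p^2+w\,\du\cdot\du+\db\cdot\db,
\label{Q}
\end{equation}
and {\it define} the symmetric matrices $A_\a$ by $(A_\a\dot U,\dot U)=Q^\a+\dot S^2u^\a/\Gamma$. We prove the equivalence, then the positivity, and finally compute the entries.

\medskip\noindent{\it Equivalence.}
The last equation of \eqref{first} is $\pu S=0$, so we may assume that it holds. For $\dot S=0$, polarization of \eqref{Q} gives
\begin{align}
\sum_\a(\dot U,A_\a\partial_\a U)
&=\kappa\dot p\,\pu p+w\,\du\cdot\pu\bu+\db\cdot\pu\bb-\du\cdot\pb\bb-\db\cdot\pb\bu
+\dot q\,\Div\bu+\partial_{\du}q\nonumber\\
&=\du\cdot\bT+\db\cdot\bM+\dot pP .
\label{id1}
\end{align}
In the last line the terms with $\Div\bb$ cancel by \eqref{tang}. By \eqref{P} and \eqref{id1}, equations \eqref{TM} imply \eqref{first}.

Conversely, if \eqref{id1} vanishes for all variations subject to \eqref{tang}, then $P=0$, $\bT=c\bb+d\bu$ and $\bM=c\bu$ for some Lagrange multipliers $c,d$. Now \eqref{P} gives $d=0$, and $M^0=0$ gives $c=0$.

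\medskip\noindent{\it Positivity.}
The space $\bu^\perp$ is three-dimensional and Euclidean, and we use its norm and cross product. It contains $\bb$, $\du$ and
\[
\eta=\db-(\bb\cdot\du)\bu,\qquad \zeta=\dot\Gamma\,\bb-b^0\du .
\]
As $\db\cdot\db=|\eta|^2-(\bb\cdot\du)^2$, we have
\begin{equation}
E=\kappa\dot p^2+\rho h|\du|^2+|\bb\times\du|^2+|\eta|^2,\qquad
Q^0=\Gamma E+2\dot p\,\dot\Gamma+2\eta\cdot\zeta .
\label{Q0}
\end{equation}
In particular, $E>0$ unless $(\dot p,\dot u,\dot H)=0$.

The vector $\bk=\Gamma\bu-(1,0,0,0)$ lies in $\bu^\perp$, has length $|u|$, and satisfies $\bk\cdot\mathbf x=x^0$ for $\mathbf x\in\bu^\perp$. Hence $\dot\Gamma=\bk\cdot\du$ and $\zeta=\bk\times(\bb\times\du)$. It follows that
\[
2|\dot p\,\dot\Gamma|\le|u|\,c_s\bigl(\kappa\dot p^2+\rho h|\du|^2\bigr),\qquad
2|\eta\cdot\zeta|\le|u|\bigl(|\eta|^2+|\bb\times\du|^2\bigr).
\]
So $Q^0\ge(\Gamma-|u|)E$, and $A_0>0$.

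\medskip\noindent{\it Entries.}
Put $f=(H,\dot u)$. Then $\dot\Gamma=(v,\dot u)$, $|\du|^2=(\mathcal B\dot u,\dot u)$, $\bb\cdot\du=f/\Gamma$ and $b^0=\Gamma s$. Varying \eqref{H} and projecting onto $\bu^\perp$, we get
\begin{equation}
\Gamma\eta+\zeta=(0,\dot H)+(u,\dot H)\bu .
\label{eta}
\end{equation}
The squared length of this vector is $\Gamma(\mathcal M\dot H,\dot H)$. Completing the square in \eqref{Q0} therefore gives
\[
Q^0=\Gamma\kappa\dot p^2+2\dot p\,\dot\Gamma+(\mathcal M\dot H,\dot H)+\Gamma w|\du|^2-\frac{f^2+|\zeta|^2}\Gamma .
\]
Here $|\zeta|^2=B^2\dot\Gamma^2-2sf\dot\Gamma+\Gamma^2s^2|\du|^2$ and $w-s^2=\rho h+|H|^2/\Gamma^2$. This yields the stated $A_0$. Next, by \eqref{Q} and \eqref{H},
\[
Q^j-v_jQ^0=2(n_j,\dot u)(\dot p+\bb\cdot\eta)-\frac{2H_j}\Gamma\,\du\cdot\eta,
\]
and the products of \eqref{eta} with $\bb$ and $\du$ are
\[
\Gamma\,\bb\cdot\eta=(b,\dot H)+sf-B^2\dot\Gamma,\qquad
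\Gamma\,\du\cdot\eta=(\dot u,\dot H)-\frac{f\dot\Gamma}\Gamma+\Gamma s|\du|^2 .
\]
This yields the stated $A_j-v_jA_0$ and proves Theorem \ref{t1}.

\section{The cross-helicity current and secondary symmetrization}
\label{sec:3}

The second current, and the matrices $\hat A_\a$, are defined by
\begin{equation}
\hat{\mathbf Q}=E\,\bb-2(\dm\cdot\db)\,\bu-2\dot q\,\db,\qquad (\hat A_\a\dot U,\dot U)=\hat Q^\a .
\label{Qhat}
\end{equation}
The last equation of \eqref{second} is again $\pu S=0$. Assume that it holds, and let $\dot S=0$. Polarization gives
\begin{align*}
\sum_\a(\dot U,\hat A_\a\partial_\a U)
&=\kappa\dot p\,\pb p+w\,\du\cdot\pb\bu+\db\cdot\pb\bb-\dm\cdot\pu\bb-\db\cdot\pu\bm
-\dot q\,\Div\bb-\partial_{\db}q\\
&=-\db\cdot\bT-\dm\cdot\bM+\kappa\dot p\,(\pb p+\rho h\,\Div\bb).
\end{align*}
In the last line the terms with $\Div\bu$ cancel because $\bm\cdot\bb=0$, and those with $\Div\bb$ agree by \eqref{dots}. The definitions of $\bT$ and $\bM$ also give
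\begin{equation}
\bb\cdot\bT+\bm\cdot\bM=\pb p+\rho h\,\Div\bb .
\label{cross}
\end{equation}
Combining these two identities with \eqref{P} and \eqref{id1}, we obtain
\begin{equation}
\sum_\a(\dot U,A^\lambda_\a\partial_\a U)=\bX\cdot\bT+\bY\cdot\bM,
\label{id2}
\end{equation}
where
\[
\bX=\du-\frac{\dot p}{\rho h}\,\bu-\lambda(\db-\kappa\dot p\,\bb),\qquad
\bY=\db-\frac{\dot p}{\rho h}\,\bb-\lambda(\dm-\kappa\dot p\,\bm).
\]

Set $\bz=\bu-\lambda\bb$. Under \eqref{lam} we have $|\lambda s|<1$, so that
\begin{equation}
\bz=z^0(1,v-\nu H),\qquad z^0=\Gamma(1-\lambda s)>0,\qquad \nu:=\frac\lambda{\Gamma z^0}.
\label{z}
\end{equation}

\begin{lemma}
\label{l1}
Let $\lambda^2\mu<1$, and do not assume \eqref{con}. Then \eqref{second} is equivalent to
\begin{equation}
\pu S=0,\qquad \bT=c\,(\bb-\lambda\bm),\qquad \bM=c\,\bz,\qquad\mbox{where}\quad c=-\frac{\div H}{z^0}.
\label{GP}
\end{equation}
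\end{lemma}

\noindent{\it Proof.}
By \eqref{tang},
\begin{align*}
\bX\cdot\bu&=\frac{\dot p}{\rho h}+\lambda\,\bb\cdot\du,&
\bX\cdot\bb&=\bb\cdot\du-\lambda(\bb\cdot\db-\kappa B^2\dot p),\\
\bY\cdot\bu&=-\bb\cdot\du+\lambda(\dot w-\kappa w\dot p),&
\bY\cdot\bb&=\bb\cdot\db-\frac{B^2\dot p}{\rho h}-\lambda w\,\bb\cdot\du .
\end{align*}
With \eqref{dots} these give
\begin{equation}
\begin{gathered}
\bX\cdot\bm+\bY\cdot\bb=\dot q,\qquad \bX\cdot\bb+\bY\cdot\bu=\lambda\dot q,\\
\rho h\,\bX\cdot\bz=(1-\lambda^2\mu)\dot p+\lambda^2\rho h\,\dot q .
\end{gathered}
\label{three}
\end{equation}

Suppose that $\bX=\bY=0$. Then \eqref{three} gives $\dot q=\dot p=0$, and \eqref{dots} gives $\dot w=0$. What remains is $\du=\lambda\db$ and $\db=\lambda w\du$. Since $\lambda^2w<1$, both vectors vanish.

So the pairs $(\bX,\bY)$ fill a hyperplane in $\R^4\times\R^4$. By the first line of \eqref{three}, it is the hyperplane
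\[
\bX\cdot(\bb-\lambda\bm)+\bY\cdot\bz=0 .
\]
Thus \eqref{id2} vanishes for all variations exactly when $(\bT,\bM)$ is a multiple of $(\bb-\lambda\bm,\bz)$. The factor is determined by $M^0=-\div H$. \hfill$\square$

\medskip
Under \eqref{con}, equations \eqref{GP} are \eqref{TM}. This is the equivalence asserted in Theorem \ref{t2}.

Positivity follows from it. Let $\lambda^2\mu<1$ and $A_0^\lambda Z=0$. The values $\partial_tU=Z$, $\partial_jU=0$ satisfy \eqref{second} and \eqref{con}, hence also \eqref{first}. So $A_0Z=0$ and $Z=0$. The symmetric matrix $A_0^\lambda$ is thus nonsingular on the whole interval \eqref{lam}. Being positive at $\lambda=0$, it is positive throughout.

For the converse let $\lambda^2\mu=1$. If $B\ne0$, take
\[
\dot p=-\lambda^2\rho hB^2,\qquad \du=\lambda\bb,\qquad \db=(1+\kappa\dot p)\bb+\lambda B^2\bu .
\]
Then \eqref{tang} holds, $\bX=0$, and $\dot q=B^2(1-\lambda^2\mu)=0$. The vector $\bY$ lies in the span of $\bu,\bb$ and is orthogonal to both by \eqref{three}, so $\bY=0$. If $B=0$, the choice $\dot p=0$, $\du=\lambda\db\neq0$ gives $\bX=\bY=0$ as well. By \eqref{id2}, $A_0^\lambda$ is singular at both endpoints of \eqref{lam}. Hence $\hat A_0$ is indefinite. Since the set $\{\lambda:A_0^\lambda>0\}$ is convex, it is exactly the interval \eqref{lam}. Theorem \ref{t2} is proved.

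The lemma also governs the constraint. The divergence of the spatial part of $\bM=c\bz$ is
\begin{equation}
\partial_t(\div H)+\div\bigl((v-\nu H)\,\div H\bigr)=0,
\label{prop}
\end{equation}
so \eqref{con} is propagated by \eqref{second} and, in particular, by \eqref{first}.

\begin{remark}\label{r1}\rm
For $v=0$ we have $\du=(0,\dot u)$ and $\db=((H,\dot u),\dot H)$, and therefore
\[
\hat Q^0=2c_s^{-2}\dot p\,(H,\dot u)-2w(\dot u,\dot H)+2(H,\dot u)(H,\dot H),\qquad
\hat Q^j=EH_j-2\dot q\,\dot H_j .
\]
These are the quadratic forms of the rest-frame matrices $\mathcal L_0,\mathcal L_j$ in \cite[Section 3]{FT}. There the general matrices are defined by transforming these forms, and the variations of $\bu$ and $\bb$, as four-vectors. Since \eqref{Qhat} is covariant, the two families coincide.
\end{remark}

\section{Linear stability of planar current-vortex sheets}
\label{sec:4}

From now on undotted quantities refer to the constant states $U^\pm$, the function $\dot U(t,x)$ is the perturbation, and $x^1=\varphi(t,x^2,x^3)$ is the perturbed sheet. We omit the sign $\pm$ in formulas that hold on each side. The linearized problem is
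\begin{gather}
A_0\partial_t\dot U+\sum_{j=1}^3A_j\partial_j\dot U=0\qquad\mbox{in }\R^3_\pm,
\label{lin}\\
\partial_t\varphi+(v^\pm,\nabla)\varphi=\dot v_1^\pm,\qquad[\dot q]=0\qquad\mbox{on }x^1=0 .
\label{bc}
\end{gather}
As in \cite{FT}, the initial data are subject to the linearized constraints
\begin{equation}
\div\dot H=0\quad\mbox{in }\R^3_\pm,\qquad \dot H_1^\pm=(H^\pm,\nabla)\varphi\quad\mbox{on }x^1=0 .
\label{lc}
\end{equation}

Let $\mathcal V$ be the space of $\dot U\in L^2(\R^3)$ with $\partial_2\dot U,\partial_3\dot U\in L^2(\R^3)$ and $\dot q,\dot v_1,\dot H_1\in H^1(\R^3_\pm)$. Data $(\dot U_0,\varphi_0)\in\mathcal V\times H^1(\R^2)$ are {\it admissible} if they satisfy \eqref{lc} and are compatible with \eqref{bc}, that is, $[\dot q]=0$ and $[\dot v_1]=([v],\nabla)\varphi_0$. We show that for such data there is exactly one solution
\[
\dot U\in C(\R;\mathcal V)\cap C^1(\R;L^2(\R^3)),\qquad
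\varphi\in C(\R;H^1(\R^2))\cap C^1(\R;L^2(\R^2)),
\]
that it satisfies \eqref{lc} for all $t$, and that
\begin{equation}
\|\dot U(t)\|_{L^2(\R^3)}+\|\nabla\varphi(t)\|_{H^{-1/2}(\R^2)}\le C\|\dot U_0\|_{L^2(\R^3)},
\label{est}
\end{equation}
with $C$ depending only on $U^\pm$.

\medskip\noindent{\it Choice of $\lambda$.}
By Cramer's rule, \eqref{sigma} gives
\[
|\nu^\pm|\,|H^\pm|\,|\sin(\psi^+-\psi^-)|=|[v]|\,|\sin\psi^\mp| .
\]
Since $\gamma=|H|\,\Gamma^{-2}(\sqrt\mu+|s|)^{-1}$, condition \eqref{sc} says that $\Gamma^2|\nu|(\sqrt\mu+|s|)<1$ on both sides. This implies \eqref{new}.

Now assume only \eqref{new}, that is, $\Gamma^2|\nu|\sqrt\mu<1+\Gamma^2\nu s$. On each side put
\[
\lambda=\frac{\Gamma^2\nu}{1+\Gamma^2\nu s}.
\]
Then $\lambda^2\mu<1$, and the number $\nu$ in \eqref{z} is the one in \eqref{sigma}. So $\bz^\pm=(z^0)^\pm(1,\sigma)$. Because $u^1=b^1=0$, only the last terms of the two currents contribute to the normal flux:
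\begin{equation}
(A_1^\lambda\dot U,\dot U)=2\dot q\,(\dot u^1-\lambda\dot b^1)=2z^0\dot q\,r,\qquad r:=\dot v_1-\nu\dot H_1 .
\label{flux}
\end{equation}
Here we used $\dot u^1=\Gamma\dot v_1$ and $\dot b^1=\dot H_1/\Gamma+s\Gamma\dot v_1$.

\medskip\noindent{\it An equivalent problem.}
We claim that, for admissible data, \eqref{lin}, \eqref{bc} has the same solutions as
\begin{gather}
\sum_\a A^\lambda_\a\partial_\a\dot U=0\quad\mbox{in }\R^3_\pm,\qquad [\dot q]=[r]=0\quad\mbox{on }x^1=0,
\label{tr}\\
\partial_t\varphi+(\sigma,\nabla)\varphi=r\quad\mbox{on }x^1=0 .
\label{front}
\end{gather}
The argument is valid in the sense of distributions. By the linearized form of \eqref{prop}, either interior system transports $\div\dot H$ with a constant velocity tangent to the sheet, namely $v^\pm$ or $\sigma$. Hence $\div\dot H=0$ for all $t$. By Lemma \ref{l1}, both interior systems then reduce to the linearization of \eqref{TM}.

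In particular, $M^1=0$ gives $(\partial_t+(v,\nabla))\dot H_1=(H,\nabla)\dot v_1$. This equation contains no normal derivative, so it holds for the traces. In terms of
\[
\epsilon=\dot H_1-(H,\nabla)\varphi,\qquad \omega=\dot v_1-\partial_t\varphi-(v,\nabla)\varphi
\]
it reads $(\partial_t+(v,\nabla))\epsilon=(H,\nabla)\omega$. Apart from $[\dot q]=0$, the boundary conditions are $\omega^\pm=0$ in the first problem and $\omega^\pm=\nu^\pm\epsilon^\pm$ in the second. In either case $\epsilon^\pm$ solves a homogeneous transport equation with zero initial data. So $\epsilon^\pm=\omega^\pm=0$, which proves the claim and \eqref{lc}.

\medskip\noindent{\it Solution of the equivalent problem.}
On each side complete $W_1=\dot q$, $W_2=r$ to linear coordinates $W\in\R^8$, say $\dot U=RW$. Put $K_\a=R^{\sf T}A_\a^\lambda R/z^0$. These matrices are symmetric and constant in each half-space, and $K_0>0$. By \eqref{flux}, $(K_1W,W)=2W_1W_2$, so $K_1$ is {\it the same on both sides}. Thus \eqref{tr}, jump conditions included, is the single equation
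\begin{equation}
K_0\partial_tW+LW=0\quad\mbox{in }\R\times\R^3,\qquad L=\sum_{j=1}^3K_j\partial_j .
\label{W}
\end{equation}

The operator $L$, with domain $\{W\in L^2:LW\in L^2\}$, is skew-adjoint by the usual mollifier argument (cf.\ \cite{LP}), which we recall. Integration by parts shows that $L$ is skew-symmetric on
\[
D=\{W\in L^2:\ \partial_2W,\partial_3W\in L^2,\ \ W_1,W_2\in H^1(\R^3)\}.
\]
Mollification in $(x^2,x^3)$ commutes with $L$ and maps its domain into $D$, so $L$ is skew-symmetric on its whole domain. Pairing with test functions shows that the domain of $L^*$ is no larger.

By Stone's theorem, $-K_0^{-1}L$ generates a strongly continuous group which preserves
\[
\int_{\R^3}(K_0W,W)\,{\rm d}x .
\]
For data in the domain of $L$, its orbits are the unique solutions of \eqref{W} in $C^1(\R;L^2)$. This proves uniqueness and the bound for $\dot U$ in \eqref{est}.

It remains to check the regularity and to recover $\varphi$. Admissible data belong to $D$, because $[r]=([v-\nu H],\nabla)\varphi_0=0$. The group commutes with tangential translations, so $\partial_tW,\partial_2W,\partial_3W\in C(\R;L^2)$. Then \eqref{W} gives $\dot q,r\in C(\R;H^1(\R^3))$. As shown above, $\div\dot H=0$, which controls $\partial_1\dot H_1$ and hence $\partial_1\dot v_1$. Therefore $\dot U\in C(\R;\mathcal V)$.

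The transport equation \eqref{front} now determines $\varphi\in C(\R;L^2)$ uniquely, and \eqref{lc} follows as above. Since $H^+$ and $H^-$ span the tangent plane, \eqref{lc} expresses $\nabla\varphi$ linearly through the traces $\dot H_1^\pm$. Together with \eqref{front}, this gives the asserted regularity of $\varphi$. Finally, Green's formula bounds the normal trace of a divergence-free field in $H^{-1/2}(\R^2)$ by the $L^2$ norm of the field. This completes the proof of \eqref{est} and of Theorem \ref{t3}.

\begin{remark}\rm
The Kreiss--Lopatinski condition, in the sense that there are no growing modes, follows as well. Consider a solution of \eqref{lin}, \eqref{bc} proportional to $\exp(\tau t+i\xi_2x^2+i\xi_3x^3)$, with $\xi$ real, ${\rm Re}\,\tau>0$, and a profile in $L^2(\R)$. The transport equations for $\div\dot H$ and $\epsilon^\pm$ force \eqref{lc}, so the mode solves \eqref{W}. Hence ${\rm Re}\,\tau\int(K_0W,\overline W)\,{\rm d}x^1=0$. Thus $W=0$, and then $\varphi=0$.
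\end{remark}

\begin{remark}\rm
Condition \eqref{new} says that the planes spanned by $\bu^\pm,\bb^\pm$ meet along the vectors $\bu^\pm-\lambda^\pm\bb^\pm$, with $\lambda^2\mu<1$ on both sides. It is therefore invariant under Lorentz transformations which preserve the sheet. An observer moving along this line, in the de Hoffmann--Teller frame \cite{HT}, sees each fluid stream along its own magnetic field at a speed $|\lambda|B<B/\sqrt\mu$.

The condition is strictly weaker than \eqref{sc}. For example, let $v^-=0$ and let $v^+$ be parallel to $H^+$. In terms of the state $U^+$, condition \eqref{new} becomes $|v|\sqrt\mu/B<1$, whereas \eqref{sc} becomes $|v|\sqrt\mu/B<1-2|v|^2$. We do not claim that \eqref{new} is necessary for stability.
\end{remark}

\end{document}
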